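\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spp}{\operatorname{Spp}}
\newcommand{\Nsp}{N_{\mathrm{sp}}}
\newcommand{\Nspp}{N_{\mathrm{spp}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title{The number of plane curve singularities and of their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N(\mu)$ be the number of topological types of complex plane curve singularities with Milnor number $\mu$. We prove that $N(\mu)^{1/\sqrt\mu}$ is asymptotic to $4\sqrt\mu/(\rho\log\mu)$, where the constant $\rho$ is defined by an explicit quadratic recursion. We then show that these singularities have only $N(\mu)^{1/3+o(1)}$ different spectra, and that almost every type shares its spectral pairs with $N(\mu)^{1-o(1)}$ other types.
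\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 14H20, 32S35, 32S50, 05A16

\section{Introduction}

A plane curve singularity is a singular reduced germ $C=\{f=0\}\subset(\C^2,0)$. Its embedded topological type, which we simply call its \emph{type}, is a combinatorial object. It is equivalent to the dual graph of the minimal embedded resolution, to the characteristic exponents of the branches together with their intersection multiplicities (see \cite{wall}), and to the value semigroup of $C$ (see \cite{waldi}). The basic measure of its complexity is the Milnor number $\mu=\dim\C\{x,y\}/(f_x,f_y)$, and the number $N(\mu)$ of types with a given Milnor number is finite.

For small $\mu$ the types can be read from Arnold's classification \cite{agv}; the $74$ types with $\mu\le16$ are listed in \cite{casals}. The classical descriptions also allow one to list the types for any given $\mu$, but they do not say how long the list is, nor what most of its members look like.

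The Milnor number is refined by the \emph{spectrum}, a collection of $\mu$ rational numbers that Steenbrink \cite{steenbrink} extracted from the mixed Hodge structure on the cohomology of the Milnor fibre. Recording also the weights one gets the \emph{spectral pairs}, which determine the real Seifert form \cite{nemethi}. For one branch the characteristic polynomial of the monodromy determines the type \cite{zariski}, and hence so does the spectrum. This fails for several branches: Schrauwen, Steenbrink and Stevens \cite{sss} found different types with the same spectral pairs, and Du Bois and Michel \cite{dbm} found different types with the same integral Seifert form. Kerner \cite[Section 5.1]{kerner} obtained more isospectral types from his recombination formulae.

These constructions leave open whether such coincidences are the exception or the rule, and how many types can have one spectrum. In this article we answer both questions and determine the growth of $N(\mu)$. We know of no published asymptotic formula for any of these quantities. Our results are the following.
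\begin{enumerate}
\item There is an explicit constant $\rho$ such that (Theorem \ref{types})
\[
\log N(\mu)=\sqrt\mu\,\Big(\tfrac12\log\mu-\log\log\mu+\log\frac4\rho+o(1)\Big).
\]
\item The number of spectra of plane curve singularities with Milnor number $\mu$ is $\exp\big((\frac16+o(1))\sqrt\mu\log\mu\big)=N(\mu)^{1/3+o(1)}$. The same holds for the spectral pairs (Theorem \ref{spectra}).
\item Apart from a proportion at most $\exp(-\sqrt\mu)$ of them, the types with Milnor number $\mu$ share their spectral pairs with at least $\exp(-O(\sqrt\mu))\,N(\mu)$ types (Theorem \ref{almostall}).
\end{enumerate}
The third statement is an analogue of Schwenk's theorem that almost all trees are cospectral \cite{schwenk}. It is stronger than what the first two would give, because most types are concentrated on a very small set of spectra.

The proofs start from the observation that a curve of multiplicity $e$ is obtained by blowing down an arbitrary collection of germs that meet the exceptional line with total multiplicity $e$. This step uses up $(e-1)^2$ of the Milnor number, and the remainder is distributed among at most $e-1$ contact orders. There are then two difficulties. The first is to control, uniformly in $e$, the contribution of fractional contact orders. It turns out that only the germs $y^2=x^{2\ell+1}$ matter, and these do affect the value of $\rho$. The second is to measure what the spectrum forgets. It depends only on the unordered collection of the rupture vertices of the resolution, and not on the way they are connected. The exponent $\frac16$ comes from balancing two ways of describing this collection.

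The paper is organized as follows. In Section 2 we attach a forest to a curve and express the resolution and the spectral pairs through it. Section 3 contains the estimates on forests; the main one is Proposition \ref{weighted}. In Section 4 we count types, and deduce the growth of the number of value semigroups of plane curves (Corollary \ref{semigroups}). In Section 5 we count spectra and study the size of the isospectral classes.

\section{Preliminaries on plane curves}

By a \emph{polynomial of degree $B\geq 1$} we always mean a reduced Weierstrass polynomial $f\in\C\{x\}[y]$ of degree $B$. Its roots $y_1,\dots,y_B$ are distinct Puiseux series of positive order. We set
\[
\kappa(f)=\sum_{i\ne j}\ord(y_i-y_j).
\]
Let $C$ have multiplicity $e\ge2$ and let $x=0$ be transversal to it. Then $C$ is defined by a polynomial $f$ of degree $e$. We use two classical facts, for which we refer to \cite[Chapters 4 and 6]{wall}: one has $\mu=\kappa(f)-e+1$, and the numbers $\ord(y_i-y_j)$ are determined by the type of $C$, up to renumbering the roots.

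The strict transform of $C$ by the blow-up of the origin consists of germs defined by polynomials $f_1,\dots,f_n$ of degrees $B_1,\dots,B_n$, one for each tangent line $y=\lambda_jx$, and
\begin{equation}\label{blowdown}
f=\prod_{j=1}^n x^{B_j}f_j\Big(x,\frac yx-\lambda_j\Big).
\end{equation}
Conversely, for arbitrary polynomials $f_j$ and distinct $\lambda_j\in\C$, formula \eqref{blowdown} defines a reduced curve of multiplicity $e=\sum B_j$. We call it the \emph{blow-down} of $f_1,\dots,f_n$. This is the coordinate form of the blow-down of a product of rings of plane curves in \cite[Section 4.2]{ddgmm}. The roots of $f$ are the series $x(\lambda_j+\eta)$, with $\eta$ a root of $f_j$. Hence $\kappa(f)=e(e-1)+\sum\kappa(f_j)$, that is,
\begin{equation}\label{milnor}
\mu=(e-1)^2+\sum_{j=1}^n\kappa(f_j).
\end{equation}

The next definition records the steps of Newton's algorithm. It is a variant, convenient for counting, of the Newton trees of \cite{cnv} and of the Eggers--Wall trees \cite{wall,ggp}.

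\begin{definition}\label{tree}
The only \emph{Newton tree} of degree $1$ is a \emph{leaf}, and it has $\kappa=0$. A Newton tree $T$ of degree $B\ge2$ consists of a \emph{node}, carrying a \emph{slope} $t=q/p>0$ written in lowest terms, and of its \emph{children}, which are as follows.
\begin{itemize}
\item If $p=1$, they are an unordered family of $k\ge2$ Newton trees $T_1,\dots,T_k$. We set $B_0=0$.
\item If $p\ge2$, they are an unordered family of $k\ge1$ Newton trees $T_1,\dots,T_k$, and possibly one more tree $T_0$, called \emph{central}, which is a leaf or has slope greater than $t$. We let $B_0$ be its degree, with $B_0=0$ if it is absent.
\end{itemize}
In both cases we require $B=B_0+p(d_1+\dots+d_k)$, where $d_i$ is the degree of $T_i$. We set
\[
\kappa(T)=t\big(B(B-1)-B_0(B_0-1)\big)+\sum_{i}\kappa(T_i),
\]
the sum running over all children. A \emph{Newton forest} $\F$ is an unordered family of Newton trees of total degree $e\ge2$, and $\mu(\F)=(e-1)^2+\sum_{T\in\F}\kappa(T)$.
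\end{definition}

We identify each node $v$ with the subtree that starts at it, and write $t_v,p_v,B_v$ for its slope, the denominator of its slope, and its degree. The \emph{label} of $v$ is
\[
\tau_v=\big(p,\ q\bmod p,\ B_0;\ \{d_1,\dots,d_k\}\big),
\]
where the last entry is a multiset.

A polynomial $f$ gives a Newton tree of the same degree. If $B\ge2$, let $t=q/p$ be the minimum of the $\ord(y_i-y_j)$. The roots have the same terms of order less than $t$. Their sum is Galois invariant, so it is a polynomial in $x$, and after subtracting it from $y$ every root has the form $cx^t+\cdots$. Put $x=x_1^p$. For fixed $c$, the series $y_i/x_1^q-c$ coming from the roots with coefficient $c$ are the roots of a polynomial over $\C\{x_1\}$. If $p=1$ we take one such polynomial $f_i$ for each $c$ that occurs. If $p\ge2$ we take one for each nonzero value of $c^p$, and we let $f_0$ be the factor of $f$ whose roots have $c=0$. The children are the trees of the $f_i$.

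For $i\ge1$, the polynomial $f_i$ accounts for $p$ conjugate groups of roots. Each group contributes $\kappa(f_i)/p$ to $\kappa(f)$, beyond the amount $t$ for every ordered pair of roots. So, by induction, the tree of $f$ has $\kappa(T)=\kappa(f)$. The trees of the polynomials $f_1,\dots,f_n$ in \eqref{blowdown} form a \emph{forest of $C$}, and $\mu(\F)=\mu$ by \eqref{milnor}.

In the dual graph of an embedded resolution, each vertex $v$ carries the multiplicity $m_v$ of the total transform along the corresponding exceptional divisor. The branches of $C$ are represented by arrows. We count arrows as neighbours of multiplicity $1$.

\begin{prop}\label{resolution}
Let $\F$ be a forest of $C$. Then $C$ has an embedded resolution whose dual graph, with its arrows and multiplicities, depends only on $\F$. In particular $\F$ determines the type of $C$. The graph has a vertex $v_0$ of multiplicity $e$ and a vertex for each node of $\F$, and the following hold.
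\begin{enumerate}
\item Modulo $e$, the multiplicities of the neighbours of $v_0$ are the degrees of the trees of $\F$.
\item Let $v$ be a node, with the notation of Definition \ref{tree}, and let $qq'\equiv1\bmod p$. Modulo $m_v$, the multiplicities of its neighbours are
\[
d_1,\dots,d_k,\qquad \frac{q'm_v-B}{p},\qquad\text{and, if } p\ge2,\quad\frac{B_0-q'm_v}{p}.
\]
\item The remaining vertices have valence $2$, except that each node $v$ with $p\ge2$ and $B_0=0$ gives one vertex of valence $1$ and multiplicity $m_v/p$.
\item The number $m_v$ depends only on $e$ and on the part of $\F$ formed by $v$ and its ancestors, with their slopes and degrees. If these slopes are integers, then $m_v=m+t_vB_v$, where $m$ is the multiplicity of the parent of $v$, or $m=e$ if $v$ has no parent.
\end{enumerate}
\end{prop}

\begin{proof}
We use the standard resolution by toric modifications, see \cite{ggp}. First we blow up the origin, which gives $v_0$. At each later step we have a point where the total transform is $x^Af=0$, with $x=0$ an exceptional divisor and $f$ a polynomial of degree $B$. If $B=1$ we obtain an arrow and stop.

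Suppose $B\ge2$. Let $v_1$ be the first node of the tree of $f$, and let $v_1,\dots,v_s$ be the maximal chain of nodes in which each one is the central child of the previous one. We make the changes of the variable $y$ described above for $v_1,\dots,v_s$ in turn. If $v_s$ has a central leaf, we also arrange that this root is $y=0$. If $t_{v_s}$ is an integer, we add to $y$ a general multiple of $x^{t_{v_s}}$, so that no coefficient $c$ vanishes at $v_s$. Each change has order greater than the earlier slopes, so it does not affect the earlier nodes. Now the orders of the nonzero roots of $f$ are exactly the slopes of $v_1,\dots,v_s$.

Take the toric modification given by the minimal regular subdivision of the positive quadrant that contains the vectors $(p,q)$ of these nodes. The divisor of a primitive vector $(a,b)$ with $a>0$ has multiplicity
\[
\psi(a,b)=aA+\sum_{i=1}^B\min(b,\,a\ord y_i).
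\]
The strict transform meets the divisor of a node at one point for each non-central child. There are local coordinates at this point with $x=x_1^p$ and $y=x_1^q(c+y_1)$, in which the total transform is $x_1^{m_v}f_i=0$. We continue at these points. The only other component of the strict transform is $y=0$, when $v_s$ has a central leaf, and it gives an arrow on the last divisor of the chain. The resulting graph depends only on $\F$.

The formula for $\psi$ gives 4. The vector next to $(1,0)$ has the form $(a,1)$, with multiplicity $aA+B\equiv B\bmod A$. This gives 1 and the residues $d_i$ in 2.

Let $(p_-,q_-)$ and $(p_+,q_+)$ be the vectors next to the vector $(p,q)$ of a node $v$, so that $p_-q-q_-p=pq_+-qp_+=1$. Let $m_-,m_+$ be their multiplicities. The function $\psi$ is linear on each of the two cones adjacent to $(p,q)$, and the coefficient of $b$ is $B_v$ on the first and $B_0$ on the second. Hence
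\[
pm_--p_-m_v=-B_v,\qquad pm_+-p_+m_v=B_0 .
\]
Since $p_-\equiv q'\equiv-p_+\bmod p$, we get the other residues in 2. If $p=1$, then $(p_+,q_+)=(0,1)$ gives no neighbour.

The other divisors of the chain have valence $2$, except the last one when $v_s$ has $p\ge2$ and $B_0=0$. Its vector is $(1,b)$ with $b>t_{v_s}$, and $\psi(1,b)=\psi(1,t_{v_s})=m_{v_s}/p$. This proves 3.
\end{proof}

We normalize the spectrum to lie in $(-1,1)$, and write $\Spp(C)$ for the formal sum of the spectral pairs $(\alpha,w)$. The spectrum is obtained by forgetting $w$. For $d\ge1$ set
\[
\theta(d)=\sum_{s=1}^{d-1}\big[(-s/d,2)+(s/d,0)\big].
\]
For a vertex $v$ of a resolution graph, let $u$ run over its neighbours and let $r_v$ be the greatest common divisor of $m_v$ and all the $m_u$. With $\{\cdot\}$ denoting the fractional part, put
\begin{multline*}
S_v=\sum_{\substack{0<s<m_v\\ m_v\nmid sr_v}}\Big(-1+\sum_u\Big\{\frac{sm_u}{m_v}\Big\}\Big)\Big[\Big(\frac s{m_v}-1,1\Big)+\Big(1-\frac s{m_v},1\Big)\Big]\\
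-\theta(r_v)+\frac12\sum_u\theta\big(\gcd(m_v,m_u)\big).
\end{multline*}
The following is the formula of Schrauwen, Steenbrink and Stevens, with the term of each edge shared equally between its two ends.

\begin{theorem}[\cite{sss}, see also \cite{steenbrink}]\label{sssformula}
For any embedded resolution of a plane curve singularity $C$ with $r$ branches, $\Spp(C)=(r-1)(0,1)+\sum_vS_v$.
\end{theorem}

\begin{cor}\label{multiset}
Let $\F$ be a forest of $C$. Then $\Spp(C)$ is determined by the degrees of the trees of $\F$ and the multiset of the pairs $(m_v,\tau_v)$, where $v$ runs over the nodes.
\end{cor}

\begin{proof}
The term $S_v$ depends only on $m_v$ and on the residues of the $m_u$ modulo $m_v$. Since $\sum_um_u\equiv0\bmod m_v$, we have $S_v=0$ in valence $2$ and $S_v=-\frac12\theta(m_v)$ in valence $1$. The number $r$ is the number of leaves, which can be read from the degrees and the labels. Now apply Proposition \ref{resolution}.
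\end{proof}

\begin{ex}
Consider the curves
\begin{align*}
&y(y-x^2)(y-x^6)\,(y-x)(y-x-x^4)(y-x-x^6),\\
&y(y-x^2)(y-x^7)\,(y-x)(y-x-x^4)(y-x-x^5).
\end{align*}
Both have $\mu=61$. Their forests consist of two trees, each with a node of degree $3$ followed by a node of degree $2$. The multiplicities of these nodes are $(9,17)$, $(15,19)$ for the first curve and $(9,19)$, $(15,17)$ for the second. Hence the spectral pairs agree. The types differ, since only the second curve has two branches with intersection multiplicity $7$. Exchanges of this kind are the source of the examples in \cite{sss,kerner}.
\end{ex}

\section{Preliminary results on Newton forests}

\begin{setting}
From now on $\mu$ tends to infinity and $L=\log\mu$. For every type we fix one representative and one forest of it. By Proposition \ref{resolution}, different types have different forests.

For a node $v$ we set $\Delta_v=t_v-t_u$ if $v$ is the central child of a node $u$, and $\Delta_v=t_v$ otherwise. Thus $\Delta_v>0$. At each node we choose a child of largest degree, and we call the other children \emph{minor}.
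\end{setting}

\begin{lemma}\label{sums}
Let $\F$ be a forest of a curve with multiplicity $e$ and Milnor number $\mu$.
\begin{enumerate}
\item One has $e-1\le\sqrt\mu$. There are at most $e-1$ nodes and at most $e$ leaves, and $\sum_v(p_v-1)\le e-1$.
\item $\sum_v\Delta_vB_v(B_v-1)\le\mu$.
\item The sum of $\log(2\deg T)$ over all minor children $T$ is at most $5e$.
\item $\sum_vm_v\le4\mu$.
\end{enumerate}
All sums over $v$ run over the nodes of $\F$.
\end{lemma}

\begin{proof}
1. The first inequality follows from \eqref{milnor}. By induction on $B$, a tree of degree $B$ has at most $B-1$ nodes and at most $B$ leaves, and satisfies $\sum(p_v-1)\le B-1$.

2. By Definition \ref{tree}, the left side equals $\sum_{T\in\F}\kappa(T)$.

3. The parent of a minor child $T$ has degree at least $2\deg T$. Hence the minor children with degree in $[2^s,2^{s+1})$ are pairwise disjoint. Their degrees add up to at most $e$, so there are at most $e/2^s$ of them. The sum is therefore at most $e\sum_{s\ge0}2^{-s}(s+2)\log2=6e\log2$.

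4. By A'Campo's formula \cite{acampo}, $\mu-1$ is the sum of $(\text{valence}-2)\,m_v$ over all vertices of the resolution graph. The vertex $v_0$ contributes at least $-e$. A node $v$ has valence at least $3$ and gives at most one vertex of valence $1$, of multiplicity at most $m_v/2$. So $\mu-1\ge\frac12\sum_vm_v-e$, and we conclude by 1.
\end{proof}

\begin{remark}\label{words}
We will use two elementary bounds.

(a) A \emph{word} is a finite sequence $(n_1,\dots,n_l)$ of positive integers, and its \emph{cost} is $\sum\log(2n_i)$. Nonnegative integers are recorded by adding $1$. There are at most $2\exp(2X)$ words of cost at most $X$, because the sum of $\prod(2n_i)^{-2}$ over all words is $\sum_{l\ge0}(\pi^2/24)^l<2$.

(b) An integer $n$ has $\exp(O(\sq rt{n}))$ partitions. So by Lemma \ref{sums} there are $\exp(O(\sqrt\mu))$ possibilities for the multiset of the multiplicities of any set of nodes.
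\end{remark}

\begin{definition}\label{rho}
Let $c_1=c_2=1$ and
\[
c_B=\frac1{2B(B-1)}\sum_{i=1}^{B-1}c_ic_{B-i}\qquad(B\ge3).
\]
We denote by $\rho$ the radius of convergence of $\Phi(z)=\sum c_Bz^B$.
\end{definition}

Equivalently, $\Phi=z+z^2+z^3/6+z^4/18+z^5/90+\cdots$ is the solution of $2z^2\Phi''=\Phi^2+3z^2$ that starts with $z$. The first ten coefficients suggest $\rho\approx5.5$, but we only need the following.

\begin{lemma}\label{radius}
One has $1\le\rho\le32$. For every $w>\rho$ there is $k_0$ such that $c_k\ge w^{-k}$ for all $k=2^sk_0$, $s\ge0$.
\end{lemma}

\begin{proof}
By induction $c_B\le1$, so $\rho\ge1$. The recursion gives $c_{2k}\ge c_k^2/(8k^2)$, which means that $\gamma_k=c_k/(32k^2)$ satisfies $\gamma_{2k}\ge\gamma_k^2$. Since $\gamma_1=1/32$, we get $\rho\le32$. Since $\limsup\gamma_k^{1/k}=1/\rho$, there is $k_0$ with $\gamma_{k_0}\ge w^{-k_0}$, and this inequality persists under doubling.
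\end{proof}

For $\sigma\in\{0,\frac12\}$ and $\beta>0$, set
\[
a_B(\beta)=\sum_{\deg T=B}\exp(-\beta\kappa(T))\prod_{v\in T}B_v^{\sigma},\qquad u_B=\beta^{B-1}a_B(\beta).
\]
The sum runs over all Newton trees of degree $B$ and the product over their nodes. We call $(\sigma,w)$ \emph{admissible} if either $\sigma=0$ and $0<w<\rho$, or $\sigma=\frac12$ and $w=\frac1{40}$.

\begin{lemma}\label{bounded}
If $(\sigma,w)$ is admissible, then $\sum_Bu_Bw^B$ stays bounded as $\beta\to0$.
\end{lemma}

\begin{proof}
We have $u_1=1$. Let $B\ge2$, and write $d=d_1+\dots+d_k$. We first sum over the numerator $q$ of the slope of the first node, ignoring the condition on the slope of the central child. Since
\[
t\big(B(B-1)-B_0(B_0-1)\big)=qd(B+B_0-1),
\]
this sum is at most $1/(\beta B(B-1))$ if $p=1$, and at most $1/(\beta(B-1))$ in every case. We then bound the sum over unordered families of children by the sum over ordered ones. Collecting the powers of $\beta$, we find
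\begin{equation}\label{recursion}
u_B\le\frac{B^\sigma}{B-1}\bigg(\sum_{\substack{k\ge2\\ d=B}}\beta^{k-2}\prod_{i=1}^ku_{d_i}
+\sum_{\substack{p\ge2,\ k\ge1\\ B_0+pd=B}}\beta^{(p-1)d+k-2}\;\tilde u_{B_0}\prod_{i=1}^ku_{d_i}\bigg),
\end{equation}
where $\tilde u_0=1$ and $\tilde u_{B_0}=\beta u_{B_0}$ for $B_0\ge1$.

Put $U_n=\sum_{B\le n}u_Bw^B$, and suppose that $\beta w\le\frac12$ and $\beta U_{n-1}\le\frac12$. Multiply \eqref{recursion} by $w^B$ and add over $l<B\le n$. The first sum in the parentheses gives at most $\sum_{k\ge2}\beta^{k-2}U_{n-1}^k\le2U_{n-1}^2$. The second gives at most
\[
(1+\beta U_{n-1})\sum_{p\ge2}(\beta w)^{p-1}\sum_{k\ge1}\beta^{k-2}U_{n-1}^k\le6wU_{n-1}.
\]
As $B^\sigma/(B-1)\le2/\sqrt l$ in this range,
\begin{equation}\label{tail}
U_n\le U_l+\frac2{\sqrt l}\big(2U_{n-1}^2+6wU_{n-1}\big)\qquad(n>l\ge1).
\end{equation}

\medskip
\textbf{Case 1:} $\sigma=\frac12$ and $w=\frac1{40}$. Take $l=1$ and $\beta\le1$. If $U_{n-1}\le2w$, then \eqref{tail} gives $U_n\le w+40w^2=2w$. So $U_n\le2w$ for every $n$.

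\medskip
\textbf{Case 2:} $\sigma=0$ and $w<\rho$. We claim that $\limsup_{\beta\to0}u_B\le c_B$ for each $B$. There is exactly one tree of degree $2$ for each value $\kappa\ge1$, namely the tree of $y^2-x^\kappa$. Hence $u_2\le1$.

For $B\ge3$ we use induction. Every term of \eqref{recursion} has a positive power of $\beta$, except those with $p=1$ and $k=2$. For these we keep the sharper factor $1/(\beta B(B-1))$ and count unordered pairs exactly. Their contribution to $u_B$ is at most
\[
\frac1{2B(B-1)}\Big(\sum_{i=1}^{B-1}u_iu_{B-i}+\beta^{B-2}a_{B/2}(2\beta)\Big),
\]
where the last term occurs only for even $B$. That term is $O(\beta^{B/2-1})$, so it tends to zero, and the claim follows.

Now let $M=\Phi(w)+2$, and choose $l$ with $2(2M^2+6wM)\le\sqrt l$. For small $\beta$ we have $U_l\le M-1$, $\beta M\le\frac12$ and $\beta w\le\frac12$. Then \eqref{tail} gives $U_n\le M$ for all $n$, by induction.
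\end{proof}

The next proof is the usual bound for the coefficients of a series with positive terms, known as Rankin's trick.

\begin{prop}\label{weighted}
If $(\sigma,w)$ is admissible, then
\[
\sum_{\mu(\F)=\mu}\ \prod_{v\in\F}B_v^\sigma\ \le\ \exp\Big(\sqrt\mu\,\big(\tfrac12L-\log L+\log\tfrac4w+o(1)\big)\Big),
\]
where the sum runs over Newton forests.
\end{prop}

\begin{proof}
Put $\beta=L/(4\sqrt\mu)$ and
\[
\Lambda=\log\frac1{\beta w}=\tfrac12L-\log L+\log\tfrac4w .
\]
Give a tree $T$ the weight $(\beta w)^{\deg T}\exp(-\beta\kappa(T))\prod B_v^\sigma$, and give a forest the product of the weights of its trees. The total weight of all trees is $\beta\sum u_Bw^B$, which is at most $\frac12$ for large $\mu$ by Lemma \ref{bounded}. So the total weight of all forests is at most $1$.

A forest of degree $e$ with $\mu(\F)=\mu$ has weight $\prod B_v^\sigma$ times
\[
\exp\big(-\Lambda e+\beta(e-1)^2-\beta\mu\big)\ \ge\ \exp\Big(-\Lambda-\frac{\Lambda^2}{4\beta}-\beta\mu\Big).
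\]
The logarithm of the sum in the statement is therefore at most
\[
\Lambda+\frac{\Lambda^2}{4\beta}+\beta\mu=\Lambda+\Lambda\sqrt\mu+\frac{(\Lambda-2\beta\sqrt\mu)^2}{4\beta}.
\]
Since $\Lambda-2\beta\sqrt\mu=O(\log L)$, this is $\Lambda\sqrt\mu+o(\sqrt\mu)$.
\end{proof}

\section{Types with a given Milnor number}

\begin{theorem}\label{types}
Let $\rho$ be as in Definition \ref{rho}. The number $N(\mu)$ of types of plane curve singularities with Milnor number $\mu$ satisfies
\[
\log N(\mu)=\sqrt\mu\,\Big(\tfrac12\log\mu-\log\log\mu+\log\frac4\rho+o(1)\Big).
\]
\end{theorem}

For the lower bound we blow down polynomials whose roots separate into two groups at a time.

\begin{lemma}\label{binary}
Let $n,k\ge2$, $d=n(k-1)$ and $R=\mu-(nk-1)^2$. If $R>nk^3$, then
\[
N(\mu)\ge\frac{c_k^{\,n}}{n!}\cdot\frac{(R-nk^3)^{d-1}}{(d-1)!}.
\]
\end{lemma}

\begin{proof}
Define \emph{patterns} recursively. The pattern of degree $1$ has no node, and the pattern of degree $2$ is a single node. A pattern of degree $B\ge3$ is a node with an ordered pair of patterns whose degrees add up to $B$. A pattern of degree $k$ has $k-1$ nodes, and at least one of them has degree $2$. Set $\omega_v=1$ if $B_v=2$, and $\omega_v=B_v(B_v-1)$ otherwise. If $s$ denotes the number of nodes of degree at least $3$, then Definition \ref{rho} gives
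\begin{equation}\label{patterns}
c_k=\sum_{\text{patterns of degree }k}2^{-s}\prod_v\omega_v^{-1}.
\end{equation}

Attach a positive integer $\ell_v$ to each node. To such a numbered pattern we associate a polynomial. In degree $1$ it is $y$, and in degree $2$ it is $y^2-x^{\ell_v}$. In higher degree, if $v$ is the first node, its roots are the series $x^{\ell_v}\eta$ and $x^{\ell_v}(1+\eta')$, where $\eta$ and $\eta'$ run over the roots for the first and the second child. This polynomial has $\kappa=\sum\omega_v\ell_v$.

Fix an ordered list of $n$ patterns of degree $k$. It has $d$ nodes. By \eqref{milnor}, each solution of $\sum\omega_v\ell_v=R$ in positive integers gives, after blowing down, a curve with Milnor number $\mu$. To count the solutions, single out a node $v^*$ with $\omega_{v^*}=1$. Each point of the simplex
\[
\xi_v\ge0\quad(v\ne v^*),\qquad\sum_{v\ne v^*}\omega_v\xi_v\le R-\sum_v\omega_v
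\]
gives a solution, with $\ell_v=\lfloor\xi_v\rfloor+1$ for $v\ne v^*$. So the number of solutions is at least the volume of the simplex. Since $\sum\omega_v\le nk^3$, this volume is at least
\[
\frac{(R-nk^3)^{d-1}}{(d-1)!}\prod_v\omega_v^{-1}.
\]

The type of the curve determines the orders of the differences of its roots. These determine the numbered patterns, up to permuting the $n$ patterns and exchanging the two children of nodes of degree at least $3$. Thus each type arises at most $n!\,2^s$ times, where $s$ is now the total number of such nodes. We sum over the lists of patterns and use \eqref{patterns}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The upper bound follows from Proposition \ref{weighted} with $\sigma=0$, letting $w$ tend to $\rho$.

For the lower bound fix $w>\rho$. By Lemma \ref{radius}, for large $\mu$ there is $k$ with $L^2\le k\le2L^2$ and $c_k\ge w^{-k}$. We apply Lemma \ref{binary} with $n=\lfloor(1-2/L)\sqrt\mu/k\rfloor$. Then
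\[
R-nk^3=(4+o(1))\frac\mu L,\qquad d-1=\Big(1-\frac2L+O(L^{-2})\Big)\sqrt\mu,\qquad\log n!=O\Big(\frac{\sqrt\mu}L\Big).
\]
By Stirling's formula,
\begin{align*}
\log\frac{(R-nk^3)^{d-1}}{(d-1)!}&=(d-1)\big(\tfrac12L-\log L+\log4+1+o(1)\big)\\
&=\sqrt\mu\,\big(\tfrac12L-\log L+\log4+o(1)\big).
\end{align*}
Finally, $\log c_k^{\,n}\ge-(1+o(1))\sqrt\mu\log w$. We let $w$ tend to $\rho$.
\end{proof}

\begin{cor}\label{semigroups}
Up to permutation of the branches, the number of value semigroups of plane curve singularities with delta invariant at most $\delta$ is
\[
\exp\Big(\sqrt{2\delta}\,\big(\tfrac12\log(2\delta)-\log\log\delta+\log\tfrac4\rho+o(1)\big)\Big).
\]
\end{cor}

\begin{proof}
These semigroups correspond bijectively to types \cite{waldi}. By Milnor's formula, twice the delta invariant of a curve with $r$ branches is $\mu+r-1$, and $r-1\le\sqrt\mu$ by Lemma \ref{sums}. So the number in question lies between $N(\lfloor2\delta-\sqrt{2\delta}\rfloor)$ and $\sum_{\mu\le2\delta}N(\mu)$.
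\end{proof}

\section{Spectra with a given Milnor number}

Let $\Nsp(\mu)$ be the number of spectra of plane curve singularities with Milnor number $\mu$, and let $\Nspp(\mu)$ be the number of their collections of spectral pairs. Clearly $\Nsp(\mu)\le\Nspp(\mu)$. In this section we prove the two following theorems.

\begin{theorem}\label{spectra}
Both $\log\Nsp(\mu)$ and $\log\Nspp(\mu)$ are equal to
\[
\tfrac16\sqrt\mu\,\log\mu+O(\sqrt\mu\,\log\log\mu).
\]
In particular $\Nsp(\mu)=N(\mu)^{1/3+o(1)}$.
\end{theorem}

\begin{theorem}\label{almostall}
There is a constant $c$ with the following property. For all large $\mu$, every type with Milnor number $\mu$, with at most $\exp(-\sqrt\mu)N(\mu)$ exceptions, has the same spectral pairs as at least $\exp(-c\sqrt\mu)N(\mu)$ types.
\end{theorem}

\subsection{The number of spectra}

For the upper bound, we describe the nodes of large degree by their positions in the forest, and the others only as a multiset.

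\begin{prop}\label{upper}
$\log\Nspp(\mu)\le\frac16\sqrt\mu\,L+O(\sqrt\mu)$.
\end{prop}

\begin{proof}
Put $K=\mu^{1/6}$. Call a node \emph{heavy} if $B_v>K$, and \emph{light} otherwise. We specify the data of Corollary \ref{multiset} in three steps.

First we give the \emph{shape} of the forest, that is, the forest with each slope $q/p$ replaced by $(p,\,q\bmod p)$. Go through the nodes and leaves in depth-first order. For each one record its number of children, whether it is central, and for a node the pair $(p,\,q\bmod p)$. By Lemma \ref{sums} the entries of this word add up to $O(\sqrt\mu)$, so its cost is $O(\sqrt\mu)$. By Remark \ref{words} there are $\exp(O(\sqrt\mu))$ shapes. The shape gives all degrees and labels. In particular it gives the numbers $h$ and $h'$ of heavy and light nodes, and $h+h'\le\sqrt\mu$.

Next we give $\lfloor\Delta_v\rfloor$ for each heavy node. By Lemma \ref{sums} these numbers add up to at most $M=\lfloor2\mu/K^2\rfloor\le2K\sqrt\mu$. Hence the number of choices is at most
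\[
\binom{M+h}h\le K^h\Big(1+\frac1K\Big)^{M+h}=K^h\exp(O(\sqrt\mu)).
\]
The ancestors of a heavy node are heavy, and the shape gives the fractional part of every slope. So we now know the slopes of all heavy nodes, and by Proposition \ref{resolution} their multiplicities.

Finally we give the multiset of the pairs $(m_v,\tau_v)$ for the light nodes. There are $\exp(O(\sqrt\mu))$ choices for the multiset of the $m_v$. List the light nodes in order of increasing $m_v$. There are at most $K^{h'}$ choices for the list of their degrees. Once $B_v$ is known, $\tau_v$ is determined by $p$, by $q\bmod p$, by the number of children, by the degrees of the minor children, and by which child, if any, is central. By parts 1 and 3 of Lemma \ref{sums}, these data for all light nodes form a word of cost $O(\sqrt\mu)$.

Altogether there are at most $K^{\sqrt\mu}\exp(O(\sqrt\mu))$ possibilities.
\end{proof}

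For the lower bound we use trees in which the roots separate one at a time.

\begin{setting}\label{combs}
Let $\mu$ be large, and put
\[
k=\Big\lfloor\frac{\mu^{1/6}}L\Big\rfloor,\quad g=\Big\lfloor\frac kL\Big\rfloor,\quad b=2g,\quad n=\Big\lfloor\Big(1-\frac1L\Big)\frac{\sqrt\mu}k\Big\rfloor,\quad e=nk+2.
\]
A \emph{comb} is a Newton tree with one node of each degree $B=k,k-1,\dots,b$, with integer slopes $t_B$ and $t_b=1$. The children of the node of degree $B>b$ are a leaf and the node of degree $B-1$. The children of the node of degree $b$ are $b$ leaves. Every comb is the tree of a polynomial: take one root $x^{t_k+\dots+t_B}$ for each $B>b$, and $b$ distinct constant multiples of $x^{t_k+\dots+t_b}$.

In a forest of degree $e$, the multiplicities of the nodes of a comb satisfy $m_B=m_{B+1}+t_BB$, with $m_{k+1}=e$. We call the comb \emph{short} if $m_b\le e+3k^3$. A short comb has $\kappa\le k(m_b-e)\le3k^4$. Thus $n$ short combs have total $\kappa$ at most $3\mu/L^3$, while $\mu-(e-1)^2\ge\mu/L$. By \eqref{milnor}, there is a unique integer $\kappa^*$, with $1\le\kappa^*\le\mu$, such that the blow-down of their polynomials and of $y^2-x^{\kappa^*}$ has Milnor number $\mu$.

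We call this curve a \emph{comb curve}. Its \emph{profile} is the multiset of the $n(k-b)$ pairs $(m_v,B_v)$, where $v$ runs over the nodes of the combs with $B_v>b$.
\end{setting}

\begin{lemma}\label{profile}
Two comb curves with the same $\kappa^*$ and the same spectrum have the same profile.
\end{lemma}

\begin{proof}
Suppose not. Among the pairs $(m,B)$ that occur a different number of times in the two profiles, take one with $B$ maximal. Since $m>e>k^3$, the open interval $\big(m/B,\,m/(B-1)\big)$ has length $H\ge m/k^2\ge m^{1/3}$. By inclusion and exclusion, the number of integers prime to $m$ in it is $H\varphi(m)/m$, up to an error bounded by the number of divisors of $m$. For large $\mu$ this is positive. So there is a fraction $\alpha$ with exact denominator $m$ such that
\[
\frac1B<\alpha<\frac1{B-1}.
\]

We compute the multiplicity of $\alpha-1$ in the spectrum by Theorem \ref{sssformula}. The vertex $v_0$ and the tree of $y^2-x^{\kappa^*}$ contribute equally for the two curves. Let $v$ be a node of a comb. By Proposition \ref{resolution}, the residues of its neighbours are $-B_v,\,B_v-1,\,1$ if $B_v>b$, and $-b,1,\dots,1$ if $B_v=b$. Hence $r_v=1$, and the terms $\theta(d)$ in $S_v$ have $d\le k<m$, so they do not involve $\alpha-1$. The rest of $S_v$ involves $\alpha-1$ only if $m$ divides $m_v$. This forces $m_v=m$, because both lie between $e$ and $2e$.

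Let $m_v=m$. If $B_v=b$, the contribution of $v$ is $-1+\{-b\alpha\}+b\alpha=\lfloor b\alpha\rfloor=0$. If $B_v>b$, it is
\[
-1+\{-B_v\alpha\}+\{(B_v-1)\alpha\}+\alpha=\lfloor B_v\alpha\rfloor-\lfloor(B_v-1)\alpha\rfloor.
\]
This is $0$ for $B_v<B$ and $1$ for $B_v=B$. By the choice of $B$, the nodes with $B_v>B$ contribute equally for the two curves. So $\alpha-1$ has different multiplicities in the two spectra, a contradiction.
\end{proof}

\begin{lemma}\label{manyprofiles}
The number of profiles of comb curves is at least
\[
\exp\big(\tfrac16\sqrt\mu\,L-O(\sqrt\mu\log L)\big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lceil n/(kg)\rceil=O(L^4)$. Give each index $j=1,\dots,n$ a \emph{height} $\gamma\in\{0,\dots,k-1\}$ and one of $\lambda$ \emph{colours}, in such a way that at most $g$ indices have the same height and colour. Such indices are said to form a \emph{group}. For $b<B\le k$, let $I_{\gamma,B}$ be the set of $B(B-1)$ consecutive integers starting at
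\[
e+k^2(\gamma+k-B+1).
\]

Set $m_{j,k+1}=e$. For $B=k,k-1,\dots,b+1$ in turn, we choose integers $m_{j,B}$ such that
\begin{enumerate}
\item $m_{j,B}\in I_{\gamma,B}$, where $\gamma$ is the height of $j$;
\item $m_{j,B}\equiv m_{j,B+1}\bmod B$;
\item within each group, the $m_{j,B}$ are distinct modulo $B-1$.
\end{enumerate}
By the Chinese remainder theorem, conditions 1 and 2 allow exactly one value of $m_{j,B}$ in each class modulo $B-1$. So there are at least $B-1-g\ge g$ choices for each $m_{j,B}$, and we obtain at least $g^{n(k-b)}$ arrays. Condition 1 gives $m_{j,B+1}<m_{j,B}\le e+2k^3$. With condition 2, this shows that each array is the array of multiplicities of $n$ short combs.

We now bound the number of arrays with a given profile. For fixed $B$ the sets $I_{\gamma,B}$ are disjoint, so each pair $(m,B)$ of the profile determines the height of its comb. There are at most $\lambda^{n(k-b)}$ ways to assign colours to the pairs. After this, we know the pairs that belong to each group. Within a group, conditions 2 and 3 show which pair of degree $B+1$ precedes a given pair of degree $B$. So the combs are determined, and the array is determined up to at most $n!$ renumberings.

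Therefore there are at least $(g/\lambda)^{n(k-b)}/n!$ profiles. It remains to note that
\[
\log(g/\lambda)=\tfrac16L-O(\log L),\qquad n(k-b)=\big(1-O(1/L)\big)\sqrt\mu,\qquad\log n!=o(\sqrt\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectra}]
The upper bound is Proposition \ref{upper}. For the lower bound, choose one comb curve for each profile. A proportion at least $1/\mu$ of these curves have the same $\kappa^*$, and by Lemma \ref{profile} their spectra are pairwise distinct. We conclude by Lemma \ref{manyprofiles}. The last assertion follows from Theorem \ref{types}.
\end{proof}

\subsection{Isospectral classes}

In a comb curve most nodes have degree $\mu^{1/6+o(1)}$. We now show that for almost all types the geometric mean of the degrees is essentially bounded, and that this leaves very few possible spectra. Call a type \emph{balanced} if its forest satisfies
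\[
\sum_v\log B_v\le20\sqrt\mu .
\]

\begin{lemma}\label{balanced}
For large $\mu$, at most $\exp(-2\sqrt\mu)N(\mu)$ types with Milnor number $\mu$ are not balanced. The balanced types have at most $\exp(c'\sqrt\mu)$ different collections of spectral pairs, where $c'$ is an absolute constant.
\end{lemma}

\begin{proof}
If a type is not balanced, then $\prod B_v^{1/2}>\exp(10\sqrt\mu)$. By Proposition \ref{weighted} with $(\sigma,w)=(\frac12,\frac1{40})$, and by Theorem \ref{types}, the proportion of such types is at most
\[
\exp\big(\sqrt\mu\,(\log(40\rho)-10+o(1))\big).
\]
Since $\rho\le32$, we have $\log(40\rho)<7.2$, and the first assertion follows.

For the second we use Corollary \ref{multiset}. There are $\exp(O(\sqrt\mu))$ choices for the multiset of the $m_v$. Write down the number of trees and their degrees. Then, taking the nodes in order of increasing $m_v$, write down $k$, $p$, $q\bmod p$, $B_0$ and $d_1,\dots,d_k$. The degree of each node and of each leaf occurs exactly once in this word. By Lemma \ref{sums}, its length and the sum of its other entries are $O(\sqrt\mu)$. So for a balanced type the word has cost $O(\sqrt\mu)$, and Remark \ref{words} applies.
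\end{proof}

\begin{proof}[Proof of Theorem \ref{almostall}]
Put $c=c'+2$. Divide the balanced types into classes according to their spectral pairs. There are at most $\exp(c'\sqrt\mu)$ classes. Hence those with fewer than $\exp(-c\sqrt\mu)N(\mu)$ elements contain at most $\exp(-2\sqrt\mu)N(\mu)$ types in all. Together with the types that are not balanced, this gives at most $2\exp(-2\sqrt\mu)N(\mu)\le\exp(-\sqrt\mu)N(\mu)$ exceptions.
\end{proof}

Combining Theorems \ref{types} and \ref{almostall}, we obtain the size of the largest isospectral family.

\begin{cor}
The largest number of types of plane curve singularities with Milnor number $\mu$ that have the same spectrum, or the same spectral pairs, is
\[
\exp\Big(\sqrt\mu\,\big(\tfrac12\log\mu-\log\log\mu+O(1)\big)\Big).
\]
For large $\mu$, the proportion of types that are determined by their spectral pairs is at most $\exp(-\sqrt\mu)$.
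\end{cor}

\begin{thebibliography}{99}

\bibitem{acampo} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol. I, Birkh\"auser, 1985.

\bibitem{casals} R. Casals, \emph{Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

\bibitem{cnv} P. Cassou-Nogu\`es, W. Veys, \emph{Newton trees for ideals in two variables and applications}, Proc. Lond. Math. Soc. 108 (2014), 869--910.

\bibitem{ddgmm} M. D'Anna, F. Delgado, L. Guerrieri, N. Maugeri, V. Micale, \emph{The value semigroup of a plane curve singularity with several branches}, arXiv:2410.00793.

\bibitem{dbm} P. Du Bois, F. Michel, \emph{The integral Seifert form does not determine the topology of plane curve germs}, J. Algebraic Geom. 3 (1994), 1--38.

\bibitem{ggp} E. R. Garc\'ia Barroso, P. D. Gonz\'alez P\'erez, P. Popescu-Pampu, \emph{The combinatorics of plane curve singularities}, in: Handbook of Geometry and Topology of Singularities I, Springer, 2020, 1--150.

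\bibitem{kerner} D. Kerner, \emph{Recombination formulae for the spectrum of curve singularities and some applications}, arXiv:1403.5789.

\bibitem{nemethi} A. N\'emethi, \emph{The real Seifert form and the spectral pairs of isolated hypersurface singularities}, Compositio Math. 98 (1995), 23--41.

\bibitem{sss} R. Schrauwen, J. Steenbrink, J. Stevens, \emph{Spectral pairs and the topology of curve singularities}, in: Complex Geometry and Lie Theory, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991, 305--328.

\bibitem{schwenk} A. J. Schwenk, \emph{Almost all trees are cospectral}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 275--307.

\bibitem{steenbrink} J. H. M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{waldi} R. Waldi, \emph{Wertehalbgruppe und Singularit\"at einer ebenen algebraischen Kurve}, Dissertation, Regensburg, 1972.

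\bibitem{wall} C. T. C. Wall, \emph{Singular Points of Plane Curves}, London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\bibitem{zariski} O. Zariski, \emph{On the topology of algebroid singularities}, Amer. J. Math. 54 (1932), 453--465.

\end{thebibliography}

\end{document}
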